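\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{examples}{Examples}

\newcommand{\FF}{\mathbb F}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\XX}{\mathcal X}
\newcommand{\TT}{\mathcal T}
\newcommand{\ii}{\mathbf i}
\newcommand{\mm}{\mathbf m}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\vv}{\mathbf v}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\dn}{\mathbin{\downarrow}}
\newcommand{\Char}{\operatorname{char}^*}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wt}{\operatorname{wt}}

\title[Standard monomials on unions and closed galleries]{Standard Monomial Theory for Unions of Bott--Samelson Varieties and for Closed Galleries}
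\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the standard monomial basis of a Bott--Samelson variety to arbitrary unions of subvarieties of Bott--Samelson and Richardson type, for any semisimple group and any dominant weights. Every cohomology group is a direct sum, over tableaux, of cohomology groups of explicit posets. We also obtain a basis of cyclically standard monomials for varieties of closed galleries with general monodromy, which include Lusztig varieties.
\end{abstract}

\maketitle

Lakshmibai and Magyar [LkMg] proved that the standard monomials form a basis of $H^0(Z_\ii,\LL_\mm)$, where $Z_\ii$ is a Bott--Samelson variety of $GL(n)$ and $\mm\ge0$. Together with Littelmann [LLM], they extended this to all types. They also observed in [LkMg, \S3.2] that the theorem is false for unions of Bott--Samelson subvarieties when the line bundle is not ample. The theory of Richardson varieties meets the same obstacle. Unions are treated in [BLk, LkLt] for ample bundles, and Brion and Lakshmibai note after [BLk, Lemma~5] that otherwise even the vanishing of higher cohomology fails.

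In this paper we solve the problem for all such unions and all dominant weights. The standard monomials are always a basis of the coordinate ring. The remaining sections, and all the higher cohomology, are given by the topology of the set of subvarieties on which each tableau is standard (Theorem~1). We then extend the basis theorem to varieties which have no Borel symmetry: those obtained by requiring a chain of flags to close up, instead of fixing its first flag (Theorem~2).

Notations: $G$ is a simply connected semisimple group over an algebraically closed field $\FF$ of any characteristic, with opposite Borel subgroups $B,B^-$, maximal torus $T=B\cap B^-$, Weyl group $W$ and longest element $w_0$. In $X=G/B$ we have the Schubert, opposite Schubert and Richardson varieties
$$X_u=\overline{BuB}/B,\qquad X^v=\overline{B^-vB}/B,\qquad X_u^v=X_u\cap X^v.$$
We write $\XX_y=G\cdot(\{eB\}\times X_y)$ for the variety of pairs of flags in relative position at most $y$. The Demazure product $u*y$ is defined by $\overline{BuB}\cdot X_y=X_{u*y}$. A dominant weight $\lambda$ has stabilizer $W_\lambda$ and parabolic subgroup $P_\lambda$, and gives a line bundle $\LL_\lambda$ on $X$ which comes from an ample bundle on $G/P_\lambda$. Finally, $\Char$ denotes the character of the dual of a $T$-module.

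Two small cases for $SL(3)$ illustrate the theorems. The first is the counterexample of [LkMg]: $\ii=121$, $\mm=(0,0,1)$, and the union of the curves $Z_{\{1\}}$ and $Z_{\{3\}}$. The subwords involved are $\emptyset,\{1\},\{3\}$. The tableau $1$ is standard on all three, which form a connected poset. The tableau $2$ is standard only on $\{1\}$ and $\{3\}$, which form a poset with two components. By Theorem~1, $\dim H^0=1+2=3$, although there are only two standard tableaux.

For the second, close up the word $12$ by a diagonal matrix $t$. This gives the surface of flags $V_1\subset V_2$ with $tV_1\subset V_2$. Of the nine tableaux $a\star bc$, all but $1\star23$ and $3\star12$ are cyclically standard. By Theorem~2, the seven corresponding products $\Delta_a(V_1)\Delta_{bc}(V_2)$ of Pl\"ucker coordinates are a basis of sections for general $t$.

Our method is to degenerate all these varieties simultaneously to unions of products of Richardson varieties. It rests on the degeneration of the diagonal of Brion and Polo [BP], which was brought into Standard Monomial Theory in [BLk]. The idea of keeping degenerations reduced by degenerating a Frobenius splitting is Knutson's [Kn]. Theorem~1 is an analogue of Hochster's formula [H]. A standard basis for desingularized Richardson varieties of $GL(n)$ was found by Balan [Ba]. For Lusztig varieties, splitting and vanishing theorems are due to Brosnan, Hong and Lee [BHL], and a degeneration to unions of Richardson varieties is due to Knutson, Sanchez and Sherman-Bennett [KSS]. What Theorem~2 adds is the monomial basis.

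Section~1 contains the definitions and statements. In Section~2 we construct the degeneration and the factors of our monomials. Sections~3 and~4 prove the two theorems, and \S4.2 shows that ``general'' cannot be weakened to ``regular'' in Theorem~2. We do not treat Kac--Moody groups or coefficients in $\mathbb Z$.

\section{Definitions and main results}

\subsection{Galleries and tableaux}
Fix $l\ge1$. Let $\Omega$ be the set of pairs $\xx=(\yy;v)$ with $\yy=(y_1,\dots,y_l)\in W^l$ and $v\in W$. Put $F_0=eB$ and define the reduced closed subscheme
$$Z(\yy;v)=\{(F_1,\dots,F_l)\in X^l\mid (F_{j-1},F_j)\in\XX_{y_j}\text{ for all }j,\ F_l\in X^v\}.$$
We order $\Omega$ by setting $(\yy;v)\le(\yy';v')$ if $y_j\le y'_j$ for all $j$ and $v\ge v'$. Then every union of these varieties has the form
$$Z(A)=\bigcup_{\xx\in A}Z(\xx)$$
for a lower order ideal $A\subseteq\Omega$. For $l=1$ we get all unions of Richardson varieties.

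A \emph{shape} is a sequence $\bl=(\lambda_1,\dots,\lambda_l)$ of dominant weights, some of which may be zero. It defines a line bundle $\LL_\bl=\LL_{\lambda_1}\boxtimes\dots\boxtimes\LL_{\lambda_l}$. This is the pull-back of an ample bundle $\OO(1)$ under the projection
$$\mu:X^l\to X_\bl=G/P_{\lambda_1}\times\dots\times G/P_{\lambda_l}.$$
Put $V=H^0(X^l,\LL_\bl)$. For a closed subset $Y\subseteq X^l$, let $I(Y)\subseteq V$ be the space of sections vanishing on $Y$. Thus $V/I(Y)$ is the part of degree $\bl$ of the coordinate ring of $Y$.

Recall from [Lt] that an \emph{LS path} $\pi$ of shape $\lambda$ consists of cosets $\kappa_1>\dots>\kappa_s$ in $W/W_\lambda$ and rational numbers $0=a_0<\dots<a_s=1$. One requires that $\kappa_i$ and $\kappa_{i+1}$ be joined by a saturated chain, each of whose covers $\kappa>s_\beta\kappa$ satisfies $a_i\langle\kappa\lambda,\beta^\vee\rangle\in\mathbb Z$. The weight of $\pi$ is $\wt\pi=\sum(a_i-a_{i-1})\kappa_i\lambda$. For $SL(n)$ and the fundamental weight $\varpi_k$, a path is a single coset, that is, a column of size $k$.

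A \emph{tableau} of shape $\bl$ is a concatenation $\tau=\pi_1\star\dots\star\pi_l$, where $\pi_j$ is an LS path of shape $\lambda_j$. Its weight is $\wt\tau=\sum\wt\pi_j$.

\subsection{Standard tableaux}
Suppose a coset $\kappa$ contains an element $\le u$. By Deodhar's lemma [D] it contains a greatest such element, which we denote by $u\dn\kappa$. Otherwise $u\dn\kappa$ is undefined. For a path $\pi$ put
$$u\dn\pi=(\cdots(u\dn\kappa_1)\cdots)\dn\kappa_s.$$
An inequality involving this symbol includes the assertion that it is defined.

\begin{definition}
A \emph{lifting} of $\tau$ along $\yy$ is a sequence $\vv=(v_0,\dots,v_l)$ in $W$ such that
$$v_j\le(v_{j-1}*y_j)\dn\pi_j\qquad(1\le j\le l).$$
The tableau $\tau$ is \emph{standard on} $(\yy;v)$ if it has a lifting along $\yy$ with $v_0=e$ and $v_l=v$. It is \emph{cyclically standard} for $\yy$ if it has a lifting along $\yy$ with $v_0=v_l$. For an order ideal $A$ we put
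$$A_\tau=\{\xx\in A\mid\tau\text{ is standard on }\xx\},$$
and call $\tau$ \emph{standard on $A$} if $A_\tau\ne\emptyset$.
\end{definition}

Taking equality at every step of a lifting defines a partial map $\phi_{\tau,\yy}:v_0\mapsto v_l$. The operations $*$ and $\dn\,\pi$ preserve order, and remain defined when their arguments increase. Hence a lifting from $u$ to $v$ exists exactly when $v\le\phi_{\tau,\yy}(u)$, and $A_\tau$ is an upper set in $A$.

\begin{example}
Let $\ii=(i_1,\dots,i_r)$ be a word and $\mm=(m_1,\dots,m_r)\ge0$. Form $\yy$ and $\bl$ by replacing the $k$th letter by the blocks
$$(s_{i_k},e,\dots,e)\qquad\text{and}\qquad(0,\varpi_{i_k},\dots,\varpi_{i_k})$$
of length $m_k+1$. For $J\subseteq[r]=\{1,\dots,r\}$, obtain $\yy_J$ from $\yy$ by changing $s_{i_k}$ to $e$ for $k\notin J$. Then $Z(\yy;e)$ is the Bott--Samelson variety $Z_\ii$, its subvariety $Z_J$ is $Z(\yy_J;e)$, and $\LL_\bl$ restricts to $\LL_\mm$. Write $\TT(J,\mm)$ for the set of tableaux standard on $(\yy_J;e)$.

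For $SL(n)$ this is the set of liftable-standard tableaux of [LkMg]. Indeed, let the $a$th column $\kappa_a$ belong to the letter in position $k_a$. Let $d_a$ be the Demazure product of the letters in $J\cap(k_{a-1},k_a]$, with $k_0=0$. Our condition asks for elements $u_a\in\kappa_a$ with $u_a\le u_{a-1}*d_a$, where $u_0=e$. A reduced nest $J\supseteq J_1\supseteq J_2\supseteq\cdots$ provides them, as the products of the subwords $J_a\cap[k_a]$. Conversely, given the $u_a$, define $J_a$ recursively from $J_0=J$: choose a reduced subword for $u_a$ inside $J_{a-1}\cap[k_a]$, and adjoin all elements of $J$ beyond $k_a$.
\end{example}

\subsection{Standard basis on a union}
The factors of our monomials are supplied by the following statement, which is proved in \S2.4.

\begin{proposition}
For each dominant $\lambda$, the space $H^0(X,\LL_\lambda)$ has a basis of vectors $\Delta_\pi$ of weight $-\wt\pi$, indexed by the LS paths of shape $\lambda$, with the following property. For all $u,v$, the $\Delta_\pi$ with $v\le u\dn\pi$ restrict to a basis of $H^0(X_u^v,\LL_\lambda)$, and the others vanish on $X_u^v$.
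\end{proposition}

Fix such bases, and put
$$\Delta_\tau=\Delta_{\pi_1}(F_1)\cdots\Delta_{\pi_l}(F_l)\in V.$$
For the fundamental weights of $SL(n)$ all weight spaces are lines. So in that case the $\Delta_\pi$ are the Pl\"ucker coordinates up to scalars, and the $\Delta_\tau$ are the monomials of [LkMg]. In general we do not claim that the $\Delta_\pi$ are the path vectors used in [LLM].

By the cohomology of a poset we mean that of its order complex, with coefficients in $\FF$.

\begin{theorem}
Let $\bl$ be any shape, and let $A'\subseteq A$ be order ideals of $\Omega$.
\begin{enumerate}
\item[(i)] The monomials $\Delta_\tau$ with $\tau$ standard on $A$ form a basis of $V/I(Z(A))$.
\item[(ii)] Let $\mathcal I$ be the ideal sheaf of $Z(A')$ in $Z(A)$. For every $q$ there is an isomorphism of $T$-modules
$$H^q(Z(A),\mathcal I\otimes\LL_\bl)\cong\bigoplus_\tau H^q(A_\tau,A'_\tau)\otimes\FF\Delta_\tau.$$
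In particular, $H^q(Z(A),\LL_\bl)\cong\bigoplus_\tau H^q(A_\tau)\otimes\FF\Delta_\tau$.
\item[(iii)] The standard monomials form a basis of $H^0(Z(A),\LL_\bl)$ if and only if every nonempty $A_\tau$ is connected.
\end{enumerate}
\end{theorem}

The proof is in Section~3. It also gives a basis of $H^0(Z(A),\LL_\bl)$ in all cases, with one element for each tableau $\tau$ and each component of $A_\tau$. If $A$ has a greatest element, every nonempty $A_\tau$ is a cone. This case contains Theorem~1 of [LkMg] over a field. For Bott--Samelson varieties we obtain the following.

\begin{corollary}
Let $\ii$ be any word of length $r$, and let $\mm\ge0$.
\begin{enumerate}
\item[(i)] If $K$ is a family of subsets of $[r]$ closed under taking subsets, then
$$H^q\Big(\bigcup_{J\in K}Z_J,\LL_\mm\Big)\cong\bigoplus_\tau H^q\big(\{J\in K\mid\tau\in\TT(J,\mm)\}\big)\otimes\FF\Delta_\tau.$$
\item[(ii)] For $S\subseteq[r]$ and $\tau\in\TT([r],\mm)$, let $\Sigma_\tau$ be the simplicial complex of sets $E\subseteq S$ with $\tau\in\TT([r]-E,\mm)$. Then
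$$H^q\Big(Z_\ii,\LL_\mm\big(-\textstyle\sum_{k\in S}Z_{[r]-k}\big)\Big)\cong\displaystyle\bigoplus_{\tau\in\TT([r],\mm)}\widetilde H^{q-1}(\Sigma_\tau)\otimes\FF\Delta_\tau.$$
\end{enumerate}
\end{corollary}

Vanishing theorems for special sets $S$ are due to Kumar [Ku] and to Lauritzen and Thomsen [LT].

\begin{example}
Take $SL(2)$, $\ii=(1,\dots,1)$ and $\mm=(0,\dots,0,1)$. The tableau $1$ is standard on every subword, and the tableau $2$ on every nonempty subword. So for $q>0$ the group in (i) is the cohomology of the arbitrary simplicial complex $K$. The topology in Theorem~1 is therefore unavoidable.
\end{example}

\subsection{Standard basis for closed galleries}
For $t\in T$ and $\yy\in W^l$, define the closed subscheme
$$C_\yy(t)=\{(F_1,\dots,F_l)\in X^l\mid(F_{j-1},F_j)\in\XX_{y_j}\text{ for all }j\},\quad\text{where }F_0=t^{-1}F_l.$$
Let $f(\tau)$ be the number of fixed points of $\phi_{\tau,\yy}$. If $u\le\phi_{\tau,\yy}(u)$, the iterates of $u$ increase to a fixed point. Hence $\tau$ is cyclically standard exactly when $f(\tau)\ge1$.

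\begin{theorem}
Fix $\yy$ and any shape $\bl$. For all $t$ in a dense open subset of $T$, the scheme $C=C_\yy(t)$ is reduced, and the following hold.
\begin{enumerate}
\item[(i)] The cyclically standard monomials form a basis of $V/I(C)$.
\item[(ii)] We have $\Char H^0(C,\LL_\bl)=\sum_\tau f(\tau)\,e^{\wt\tau}$.
\item[(iii)] The cyclically standard monomials form a basis of $H^0(C,\LL_\bl)$ if and only if $f(\tau)\le1$ for all $\tau$. This is the case if some $\lambda_j$ is regular, and also if $\mu$ embeds $C_\yy(t)$ for general $t$.
\end{enumerate}
\end{theorem}

The proof is in Section~4.

\begin{examples}
(a) Let $(\yy,\bl)$ come from a word $\ii$ containing every letter, with all $m_k>0$. The image of a flag in $G/P_{\varpi_i}$ changes only at the letters $i$, where $\mu$ records it. So $\mu$ is an embedding, and the cyclically standard monomials are a basis of sections. The second case in the introduction is of this kind.

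(b) For $l=1$, $C_w(t)\subseteq X$ is the Lusztig variety of $w$. For $SL(n)$ these include the regular semisimple Hessenberg varieties (see [BHL]). If $\lambda$ is regular and $t$ is general, then $H^0(C_w(t),\LL_\lambda)$ has as a basis those $\Delta_\pi$ whose first and last directions satisfy
$$\kappa_1\le\kappa_s*w.$$
\end{examples}

\section{Degeneration to products}

\subsection{Known results}
We use the following facts.

\smallskip\noindent
(A) The scheme $X_u^v$ is reduced, and is nonempty exactly when $v\le u$. In that case its structure sheaf has $H^0=\FF$ and no higher cohomology, and $H^0(X,\LL_\lambda)\to H^0(X_u^v,\LL_\lambda)$ is onto for all dominant $\lambda$ [BLk].

\smallskip\noindent
(B) If $a,b:\XX_y\to X$ are the two projections, then $Rb_*a^*\OO_{X_u}=\OO_{X_{u*y}}$. This is the cohomological triviality of Bott--Samelson maps [BK, \S3.3], applied to reduced words for $u$ and $y$ and to their concatenation.

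\smallskip\noindent
(C) For dominant $\lambda$, the sheaf $\LL_\lambda\otimes\OO_{X_u}$ has a $T$-equivariant filtration with one quotient $\OO_{X_{u\dn\pi}}$, twisted by the character $-\wt\pi$, for each LS path $\pi$ such that $u\dn\pi$ is defined. See [Mt, LtSd, BLk] for the filtration and [PR, LtSd] for the multiplicities.

\smallskip\noindent
(D) Fix a regular dominant cocharacter $\gamma$ of $T$. The graphs $\{(E,\gamma(z)E)\}\subset X\times X$, for $z\ne0$, extend to a flat family over $\Aff^1$ whose fiber at $0$ is the reduced union $\bigcup_{u\in W}X_u\times X^u$ [BP, BLk].

\smallskip\noindent
(E) The images $\Pi_u^v$ of the $X_u^v$ in a given $G/P$ are called projected Richardson varieties. The intersection of two of them is a union of others [KLS].

\smallskip\noindent
(F) In characteristic $p>0$, the subschemes compatible with a Frobenius splitting are reduced. They are closed under unions, scheme-theoretic intersections, passage to irreducible components, and closure from an open set. Their images under a proper map $g$ with $g_*\OO=\OO$ are compatible with the induced splitting. On a split projective variety, the ideal sheaf of a compatible subscheme, twisted by an ample bundle, has no higher cohomology [BK, \S\S1.1--1.2].

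Let $\theta_+,\theta_-\in H^0(X,\LL_\rho)$ cut out the union of the Schubert divisors and the union of the opposite Schubert divisors, respectively. Up to a scalar, $(\theta_+\theta_-)^{p-1}$ splits $X$ compatibly with all Richardson varieties [BK, \S2.3]. The reducedness and vanishing statements obtained from splittings pass to characteristic zero by spreading out and semicontinuity [BK, \S1.6].

\subsection{Transversality}

\begin{lemma}\label{trans}
Let $M$ be a flag variety of a semisimple group $H$, and let $H_1,H_2$ be closed subgroups whose Lie algebras span that of $H$. Let $g:S\to M$ be an $H_2$-equivariant map from a reduced projective scheme, and let $\Gamma_0\subseteq M$ be a reduced $H_1$-stable closed subscheme.
\begin{enumerate}
\item[(i)] The scheme $g^{-1}(\Gamma_0)$ is reduced, and $Lg^*\OO_{\Gamma_0}=\OO_{g^{-1}(\Gamma_0)}$.
\item[(ii)] If $\Gamma\subseteq M\times\Aff^1$ is a flat family with fiber $\Gamma_0$ at $0$, then its inverse image in $S\times\Aff^1$ is flat over a neighborhood of $0$.
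\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map
$$H_1\times H_2\times S\to M\times S,\qquad(h_1,h_2,s)\mapsto(h_1h_2g(s),s)$$
is smooth. So its first component $k$ is flat, and $k^{-1}(\Gamma_0)$ is reduced. Now $k(h_1,h_2,s)=h_1g(h_2s)$, and $\Gamma_0$ is $H_1$-stable. Hence $Lk^*\OO_{\Gamma_0}$ is the pull-back of $Lg^*\OO_{\Gamma_0}$ under the smooth surjection $(h_1,h_2,s)\mapsto h_2s$. Both claims follow.

(ii) The cone of multiplication by the coordinate $z$ on $L(g\times1)^*\OO_\Gamma$ is $Lg^*\OO_{\Gamma_0}$, which has no cohomology in degree $-1$. So $z$ is not a zero divisor on $(g\times1)^*\OO_\Gamma$.
\end{proof}

We apply this to $B^-$ and $B$ inside $G$, and to $(B\times B^-)^m$ and $(\diag G)^m$ inside $(G\times G)^m$.

\begin{lemma}\label{single}
For $\xx\in\Omega$, the bundle $\LL_\bl$ has no higher cohomology on $Z(\xx)$, and $\Char H^0(Z(\xx),\LL_\bl)=\sum e^{\wt\tau}$, summed over the tableaux standard on $\xx$.
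\end{lemma}

\begin{proof}
Write $\xx=(\yy;v)$. Let $\mathcal M_j$ be the derived direct image of $\LL_{(\lambda_1,\dots,\lambda_j)}$ under the last projection $Z(y_1,\dots,y_j;e)\to X$, and put $\mathcal M_0=\OO_{X_e}$. Let $a,b$ be the projections of $\XX_{y_j}$. Since $a$ is flat, base change gives
$$\mathcal M_j=\LL_{\lambda_j}\otimes Rb_*a^*\mathcal M_{j-1}.$$
By (B), (C) and induction, $\mathcal M_l$ is a sheaf with a filtration having one quotient for each $\tau$ such that $w=\phi_{\tau,\yy}(e)$ is defined. That quotient is $\OO_{X_w}$ twisted by $-\wt\tau$.

By Lemma~\ref{trans} and the projection formula, the cohomology we want is that of $\mathcal M_l\otimes^L\OO_{X^v}$. The same lemma gives $\OO_{X_w}\otimes^L\OO_{X^v}=\OO_{X_w^v}$. Now apply (A).
\end{proof}

\subsection{The degeneration}
Put $D(z)=(\gamma(z)^{-1},\dots,\gamma(z)^{-l})\in T^l$, which acts on $X^l$ and on $V$. For $\vv=(v_0,\dots,v_l)$ put
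$$R(\yy,\vv)=\prod_{j=1}^lX_{v_{j-1}*y_j}^{v_j}\subseteq X^l.$$
We consider two kinds of families of closed subsets $Y_z\subseteq X^l$.

\smallskip\noindent
\emph{Open case.} For $z\ne0$ let $Y_z=D(z)Z(A)$. Let $Y_0$ be the union of the $R(\yy,\vv)$ with $v_0=e$ and $(\yy;v_l)\in A$.

\smallskip\noindent
\emph{Closed case.} Fix $\yy$ and $t\in T$, and assume $l\ge2$. For $z\ne0$ let $Y_z=D(z)C_\yy(t\gamma(z)^l)$. Let $Y_0$ be the union of the $R(\yy,\vv)$ with $v_0=v_l$.

\begin{lemma}\label{limit}
In both cases, $Y_0$ is the set-theoretic limit of $Y_z$ as $z\to0$.
\end{lemma}

\begin{proof}
In the open case it suffices to treat a single $Z(\yy;v)$. Use coordinates $(E_1,F_1,\dots,E_l,F_l)$ on $(X\times X)^l$, and let $S=\prod_j\XX_{y_j}$. For $z\ne0$ define $\Gamma_z$ by the conditions $F_{j-1}=\gamma(z)E_j$ for $j\ge2$, together with
$$E_1=eB,\ F_l\in X^v\quad\text{(open case)},\qquad F_l=t\gamma(z)E_1\quad\text{(closed case)}.$$
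Forgetting the $E_j$ maps $S\cap\Gamma_z$ onto $Y_z$.

These $l$ conditions involve disjoint pairs of coordinates. By (D), they extend to a flat family with reduced special fiber
$$\Gamma_0=\bigcup_\vv\prod_j(X_{v_{j-1}}\times X^{v_j}).$$
Here $v_0=e$ and $v_l=v$ in the open case, and $v_0=v_l$ in the closed case. By Lemma~\ref{trans}, $S\cap\Gamma_0$ is the flat limit of $S\cap\Gamma_z$. Forgetting the $E_j$ is a proper map, and it sends $S\cap\Gamma_0$ onto $Y_0$ by the definition of $*$.
\end{proof}

The essential point is that the limit is still reduced after we take unions and project by $\mu$.

\begin{lemma}\label{split}
In both cases the following hold.
\begin{enumerate}
\item[(i)] The flat limit of the reduced schemes $\mu(Y_z)$ is the reduced scheme $\mu(Y_0)$.
\item[(ii)] For $z$ in a neighborhood of $0$, the map $V\to H^0(\mu(Y_z),\OO(1))$ is onto, and its kernels $I(Y_z)$ form a subbundle of the trivial bundle with fiber $V$.
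\end{enumerate}
Moreover, $Z(A)\cap Z(A')=Z(A\cap A')$ as schemes, for all order ideals $A,A'$.
\end{lemma}

\begin{proof}
(a) We first construct a splitting in characteristic $p>0$. Let $\delta$ be the $G$-invariant section of $\LL_\rho\boxtimes\LL_\rho$ whose divisor is $\bigcup_i\XX_{w_0s_i}$. It is a sum of tensor products of vectors of opposite weights. The extreme term $\theta_-\otimes\theta_+$ occurs in it, because $\delta(eB,w_0B)\ne0$. Hence
$$\delta_z(F,F')=z^{\langle\rho,\gamma\rangle}\,\delta(\gamma(z)^{-1}F,F')$$
is polynomial in $z$, and $\delta_0$ is a nonzero multiple of $\theta_-(F)\theta_+(F')$. Define
$$\sigma_z=\prod_{j=2}^l\delta_z(F_{j-1},F_j)\cdot
\begin{cases}\theta_-(F_l)\theta_+(F_1)&\text{(open case)},\\ \delta_z(t^{-1}F_l,F_1)&\text{(closed case)}.\end{cases}$$
Then $z\sigma_z$ is an anticanonical section on $X^l\times\Aff^1$. Its $(p-1)$st power defines a map $\varphi:\mathrm{Fr}_*\OO\to\OO$ which preserves the ideals $(z\sigma_z)$ and $(z)$.

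On the fiber $z=0$, the induced map is given by $\sigma_0^{p-1}$, and $\sigma_0$ is a nonzero multiple of $\prod_j(\theta_+\theta_-)(F_j)$. So by (F) the function $\varphi(1)\in\FF[z]$ is invertible on a neighborhood $U$ of $0$. Thus $\varphi(1)^{-1}\varphi$ splits $X^l\times U$ compatibly with the divisor of $z\sigma_z$.

(b) Every proper $\XX_y$ is obtained from the divisors $\XX_{w_0s_i}$ by repeatedly intersecting and taking components. The same holds for the $X_u$ and the $X^v$ in $X$. Hence, over $U-0$, each condition defining $Y_z$ cuts out a compatible subvariety. Taking intersections and unions, the total space of the $Y_z$ over $U-0$ is compatible, and so is its closure $\mathcal Y$ in $X^l\times U$.

In the open case the splitting does not depend on $A$, and the families become constant over $U-0$ after applying $D(z)^{-1}$. So $Z(A)\cap Z(A')$ is reduced. It equals $Z(A\cap A')$ as a set, since for each point of $X^l$ there is a least $\xx$ such that $Z(\xx)$ contains it.

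(c) Let $\overline{\mathcal Y}\subseteq X_\bl\times U$ be the reduced image of $\mathcal Y$. It and $X_\bl\times0$ are both compatible with the induced splitting. So the fiber $\overline{\mathcal Y}_0$ is reduced, and its ideal sheaf in $X_\bl$, twisted by $\OO(1)$, has no higher cohomology. By (F), these two statements and the reducedness in (b) also hold in characteristic zero.

After shrinking $U$, the scheme $\overline{\mathcal Y}$ is flat over $U$. Its fibers near $0$ are reduced, because the fiber at $0$ is. They are the $\mu(Y_z)$, by Lemma~\ref{limit} when $z=0$. This proves (i). Cohomology and base change, applied to the ideal sheaf of $\overline{\mathcal Y}$ twisted by $\OO(1)$, gives (ii).
\end{proof}

\subsection{Proof of the Proposition}
Let $\mathcal R$ be the set of projected Richardson varieties in $G/P_\lambda$, ordered by inclusion. We also write $\LL_\lambda$ for the ample bundle on $G/P_\lambda$.

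(a) We first build a basis adapted to $\mathcal R$, as is done in [BLk] for Richardson varieties. For $\Pi\in\mathcal R$, let $N$ be the union of the members of $\mathcal R$ not containing $\Pi$. By (E) and (F), $N\cap\Pi$ is the reduced union $\partial\Pi$ of the members strictly contained in $\Pi$. Also $H^1(\mathcal I_{N\cup\Pi}\otimes\LL_\lambda)=0$. So a basis of weight vectors of $H^0(\Pi,\mathcal I_{\partial\Pi}\otimes\LL_\lambda)$ lifts to a set $\mathcal B_\Pi$ of weight vectors on $G/P_\lambda$ which vanish on $N$.

If $Y$ is a union of members of $\mathcal R$, then $\bigsqcup_{\Pi\subseteq Y}\mathcal B_\Pi$ restricts to a basis of $H^0(Y,\LL_\lambda)$. To see this, take a maximal $\Pi\subseteq Y$ and let $Y'$ be the union of the other members contained in $Y$. The restriction from $Y$ to $Y'$ is onto, with kernel $H^0(\Pi,\mathcal I_{\partial\Pi}\otimes\LL_\lambda)$, and we conclude by induction.

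(b) We claim that for each LS path $\pi$ there is a $\Pi_\pi\in\mathcal R$ such that
$$v\le u\dn\pi\iff\Pi_\pi\subseteq\Pi_u^v.$$
Let $\kappa_1>\dots>\kappa_s$ be the cosets of $\pi$. Take $l=s$ and $\bl=(\lambda,\dots,\lambda)$. Then $\mu(Z(u,e,\dots,e;v))$ is the diagonal copy of $\Pi_u^v$ in $(G/P_\lambda)^s$. For a union $Y$ of members of $\mathcal R$, let $\widehat Y$ be the flat limit of its diagonal copy under $D(z)$.

By Lemma~\ref{split} each $\widehat Y$ is reduced, so the operation $Y\mapsto\widehat Y$ commutes with unions. It then also commutes with intersections. Indeed, $\widehat{Y\cap Y'}$ is a subscheme of $\widehat Y\cap\widehat{Y'}$, and the two have the same Hilbert polynomial by the Mayer--Vietoris sequence.

By Lemma~\ref{limit}, $\widehat{\Pi_u^v}$ is the union of the products
$$\Pi_u^{v_1}\times\Pi_{v_1}^{v_2}\times\dots\times\Pi_{v_{s-1}}^v.$$
By Borel's fixed point theorem, a $T$-fixed point $\kappa$ lies in $\Pi_a^b$ exactly when the coset $\kappa$ meets the interval $[b,a]$. So the point $x=(\kappa_1,\dots,\kappa_s)$ lies in $\widehat{\Pi_u^v}$ exactly when there are $u_i\in\kappa_i$ with $u\ge u_1\ge\dots\ge u_s\ge v$. This is the condition $v\le u\dn\pi$.

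The set $\{\Pi\in\mathcal R\mid x\in\widehat\Pi\}$ is an upper set containing $G/P_\lambda$. Given two of its members, it contains a component of their intersection. So it has a least element $\Pi_\pi$, and the claim follows.

(c) Let $\Pi=\Pi_u^v$. By (A), $H^0(\Pi,\LL_\lambda)=H^0(X_u^v,\LL_\lambda)$. Comparing (a) with (b) and the case $l=1$ of Lemma~\ref{single}, we get
$$\sum_{\Pi'\subseteq\Pi}\Char\FF\mathcal B_{\Pi'}=\sum_{\pi:\ \Pi_\pi\subseteq\Pi}e^{\wt\pi}.$$
By M\"obius inversion on $\mathcal R$, we can label the elements of $\mathcal B_\Pi$ as $\Delta_\pi$, for the paths with $\Pi_\pi=\Pi$, in such a way that $\Delta_\pi$ has weight $-\wt\pi$. By (a) and (b), this basis has the required property. \qed

\section{Proof of Theorem 1}

\subsection{The coordinate ring}

\begin{lemma}\label{complement}
In the open case, $I(Y_0)$ is spanned by the $\Delta_\tau$ with $\tau$ not standard on $A$. In the closed case, it is spanned by those with $\tau$ not cyclically standard. In both cases the remaining monomials form a basis of $V/I(D(z)^{-1}Y_z)$ for all but finitely many $z\ne0$.
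\end{lemma}

\begin{proof}
The $\Delta_\tau$ form a basis of $V$. By the Proposition, $I(R(\yy,\vv))$ is spanned by those $\Delta_\tau$ for which $\vv$ is not a lifting of $\tau$ along $\yy$. Intersecting these subspaces gives the first two statements.

The remaining monomials span a complement to $I(Y_0)$. By Lemma~\ref{split}, they span a complement to $I(Y_z)$ for $z$ near $0$. Each $\Delta_\tau$ is an eigenvector of $D(z)$, so this complement is stable under $D(z)^{-1}$.
\end{proof}

In the open case $D(z)^{-1}Y_z=Z(A)$, so this proves Theorem~1(i).

\subsection{A compatible basis}
A monomial which is not standard on $\xx$ need not vanish on $Z(\xx)$. We now correct this for all $\xx$ at once.

\begin{lemma}\label{theta}
There is a basis of $V$ consisting of vectors $\Theta_\tau$ of weight $-\wt\tau$, with the following property. For each $\xx\in\Omega$, the $\Theta_\tau$ with $\tau$ standard on $\xx$ restrict to a basis of $H^0(Z(\xx),\LL_\bl)$, and the others vanish on $Z(\xx)$.
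\end{lemma}

\begin{proof}
Grade $V$ by the exponent of $z$ in the action of $D(z)$. For a subspace $I\subseteq V$, the limit of $D(z)I$ as $z\to0$ is graded. Its homogeneous elements are the components of lowest degree of the elements of $I$.

Fix $\tau$, and let $A$ be the order ideal of all $\xx$ on which $\tau$ is not standard. By Lemmas~\ref{split} and~\ref{complement}, $\Delta_\tau$ lies in the limit of $D(z)I(Z(A))$. So there is an element
$$\Theta_\tau=\Delta_\tau+(\text{terms of higher degree})\in I(Z(A)).$$
The space $I(Z(A))$ is stable under the diagonal action of $T$, which preserves the grading. So we may take $\Theta_\tau$ to be a weight vector. By triangularity the $\Theta_\tau$ form a basis of $V$.

Now fix $\xx$. By Theorem~1(i) and Lemma~\ref{single}, the inclusion of $V/I(Z(\xx))$ in $H^0(Z(\xx),\LL_\bl)$ is an equality, and both spaces have dimension equal to the number of tableaux standard on $\xx$. The $\Theta_\tau$ with $\tau$ not standard on $\xx$ vanish there. The rest therefore span, and form a basis.
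\end{proof}

\subsection{Cohomology}
For an order ideal $A$, define a complex of sheaves by
$$\mathcal C^q(A)=\bigoplus_{\xx_0<\dots<\xx_q\text{ in }A}\OO_{Z(\xx_0)},$$
where the differential is the usual alternating sum of restriction maps. We claim that it is a resolution of $\OO_{Z(A)}$, and argue by induction on $|A|$. The empty case is trivial. If $A$ has a greatest element, appending that element to chains gives a contracting homotopy of the augmented complex.

Otherwise $A=A_1\cup A_2$ for two smaller order ideals. Every chain lies in one of them, so the sequence
$$0\to\mathcal C^\bullet(A)\to\mathcal C^\bullet(A_1)\oplus\mathcal C^\bullet(A_2)\to\mathcal C^\bullet(A_1\cap A_2)\to0$$
is exact. By the last statement of Lemma~\ref{split}, so is
$$0\to\OO_{Z(A)}\to\OO_{Z(A_1)}\oplus\OO_{Z(A_2)}\to\OO_{Z(A_1\cap A_2)}\to0.$$
The claim follows.

Consequently the kernel of the surjection $\mathcal C^\bullet(A)\to\mathcal C^\bullet(A')$ is a resolution of $\mathcal I$. After tensoring with $\LL_\bl$, its terms are acyclic by Lemma~\ref{single}. So its complex of global sections computes $H^\bullet(Z(A),\mathcal I\otimes\LL_\bl)$.

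By Lemma~\ref{theta}, this complex is a direct sum over $\tau$. The vector $\Theta_\tau$ contributes once for each chain in $A$, not contained in $A'$, whose least element lies in $A_\tau$. Since $A_\tau$ is an upper set, these are the chains of $A_\tau$ not contained in $A'_\tau$. The summand is thus the relative cochain complex of the pair $(A_\tau,A'_\tau)$, tensored with $\FF\Theta_\tau$. This proves (ii). Part (iii) follows from (i) and (ii) by comparing dimensions. \qed

\smallskip
In degree zero, the basis element attached to $\tau$ and a component of $A_\tau$ is the section which equals $\Theta_\tau$ on the $Z(\xx)$ with $\xx$ in that component, and equals zero on the other $Z(\xx)$ with $\xx\in A$.

\begin{proof}[Proof of the Corollary]
(i) Take $A=\{(\yy_J;v)\mid J\in K,\ v\in W\}$. The map $(\yy_J;v)\mapsto(\yy_J;e)$ preserves order and moves each element weakly upward. So it is a homotopy equivalence from $A_\tau$ onto the poset in the statement.

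(ii) The divisors $Z_{[r]-k}$ have normal crossings. Hence $\OO(-\sum_{k\in S}Z_{[r]-k})$ has a resolution whose $q$th term is the sum of the $\OO_{Z_{[r]-E}}$ over the $q$-element subsets $E\subseteq S$. Tensor with $\LL_\mm$ and apply Lemmas~\ref{single} and~\ref{theta}. The summand belonging to $\tau$ is the augmented cochain complex of $\Sigma_\tau$, shifted by one.
\end{proof}

\section{Proof of Theorem 2}

\subsection{Counting fixed points}

\begin{lemma}\label{fixed}
Let $\phi$ be an order-preserving map from an upper set of $W$ to $W$. Order the set
$$Q=\{(u,v)\mid u\le v\le\phi(u)\}$$
by setting $(u,v)\le(a,b)$ if $u\le a\le b\le v$. Then $Q$ is homotopy equivalent to the discrete set of fixed points of $\phi$.
\end{lemma}

\begin{proof}
Deleting an element from a finite poset preserves the homotopy type if the elements strictly above it, or those strictly below it, form a contractible poset. We go through the elements $u$ with $u<\phi(u)$ in a linear order extending the Bruhat order, and for each one delete all the pairs $(u,v)$.

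First consider $(u,u)$. A remaining pair $(a,b)$ below it satisfies $a\le u\le b\le\phi(a)$. If $a<u$, then $a$ is a fixed point, since the pair was not deleted earlier. This gives $u\le a$, which is absurd. So the pairs strictly below $(u,u)$ are the $(u,b)$ with $u<b\le\phi(u)$. They have the least element $(u,\phi(u))$, and we may delete $(u,u)$.

Next delete the pairs $(u,v)$ with $v>u$, in increasing order of $v$. When we reach $(u,v)$, the pairs strictly above it are the $(a,b)$ with $u<a\le b\le v$. All of these are present, since $b\le v\le\phi(u)\le\phi(a)$. They form a contractible poset, as shown by the order-preserving maps $(a,b)\ge(a,v)\le(v,v)$.

At the end only the pairs $(u,u)$ with $\phi(u)=u$ remain, and these are pairwise incomparable.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Appending a step $e$ of weight $0$ changes nothing, so we may assume $l\ge2$. The conclusions are constructible conditions on the element of $T$. It therefore suffices to fix an arbitrary $t\in T$ and prove them for $t\gamma(z)$, for all but finitely many $z$.

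Consider the variety
$$S=Z(w_0,y_1,\dots,y_l;e)\subseteq X^{l+1}$$
of galleries $(F_0,\dots,F_l)$ with a free first flag, and its $G$-equivariant map $(F_0,F_l)$ to $X\times X$. The scheme $C_\yy(t\gamma(z))$ is the inverse image of the graph of $t\gamma(z)$. By (D) and Lemma~\ref{trans}, these schemes form a flat $T$-equivariant family near $z=0$. Its special fiber is the reduced scheme $Z(A)$, where
$$A=\{(u,\yy';v)\mid u\le v,\ y'_j\le y_j\text{ for all }j\}.$$
In particular the nearby fibers are reduced. Part (i) is now the closed case of Lemma~\ref{complement}.

(ii) Apply Theorem~1 to $A$ and the shape $(0,\lambda_1,\dots,\lambda_l)$. Raising $\yy'$ to $\yy$ retracts $A_\tau$ onto the poset $Q$ of Lemma~\ref{fixed} for $\phi=\phi_{\tau,\yy}$. So on the special fiber the higher cohomology vanishes, and $H^0$ has dual character $\sum f(\tau)e^{\wt\tau}$. By cohomology and base change the same holds on the nearby fibers.

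(iii) The criterion follows from (i) and (ii). If $\lambda_j$ is regular, then $u\dn\pi_j$ is the last direction of $\pi_j$ whenever it is defined. So $\phi_{\tau,\yy}$ is constant on its domain, and $f(\tau)\le1$. If $\mu$ embeds $C_\yy(t)$ for general $t$, then $V\to H^0(C_\yy(t),\LL_\bl)$ is onto for general $t$ by Lemma~\ref{split}(ii). In that case (i) shows that the monomials form a basis.
\end{proof}

\subsection{A regular element for which the basis fails}
It is natural to hope that Theorem~2 holds for every regular $t$. This is false.

Take $SL(6)$ in characteristic different from $2$, with $\yy=(w_0s_3,e)$ and $\bl=(\varpi_3,\varpi_3)$. Then $C_\yy(t)$ consists of the flags whose $3$-dimensional subspace $E$ satisfies $E\cap tE\ne0$. The tableaux
$$356\star124,\qquad246\star135,\qquad346\star125,\qquad256\star134$$
are decreasing chains below $w_0s_3\varpi_3=356$. So they have liftings with $v_0=v_2=e$, and are cyclically standard.

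On the big cell of the Grassmannian, write $E$ as the row space of $(1\,|\,M)$, where $M=(m_{ij})$ with $i\in\{1,2,3\}$ and $j\in\{4,5,6\}$. Let $[jkh]$ denote the term $\pm m_{1j}m_{2k}m_{3h}$ of $\det M$. Up to sign, the four monomials are
$$[564]+[654],\qquad[456]+[654],\qquad[465]+[645],\qquad[546]+[645].$$
The quadric in Pl\"ucker coordinates which expresses $E\cap tE\ne0$ is
$$\det\big((t_j-t_i)m_{ij}\big)=\sum d_{jkh}[jkh],\qquad d_{jkh}=(t_j-t_1)(t_k-t_2)(t_h-t_3).$$
Let $t=\diag(a,b,-b,c,-c,-a)$, where $a^2,b^2,c^2$ are distinct and $\det t=1$. This is a regular element, and
\begin{gather*}
d_{564}=(a+b)(a+c)(b+c),\qquad d_{456}=-(a-b)(a-c)(b+c),\\
d_{654}=2a(b+c)^2.
\end{gather*}
Thus $d_{654}=d_{564}+d_{456}$. Replacing $c$ by $-c$ gives $d_{645}=d_{465}+d_{546}$. So the quadric is the combination of our four monomials with the nonzero coefficients $d_{564},d_{456},d_{465},d_{546}$, and these monomials are linearly dependent on $C_\yy(t)$.

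Ampleness does not help. Append a step $e$ of weight $\rho$, and append to each tableau the path whose only direction is $e$. The four tableaux remain cyclically standard, and the relation persists.

\begin{thebibliography}{LkMg}

\bibitem[Ba]{Ba} M. Balan, \emph{Standard monomial theory for desingularized Richardson varieties in the flag variety $GL(n)/B$}, arXiv:1107.3654.

\bibitem[BK]{BK} M. Brion and S. Kumar, \emph{Frobenius Splitting Methods in Geometry and Representation Theory}, Birkh\"auser, 2005.

\bibitem[BLk]{BLk} M. Brion and V. Lakshmibai, \emph{A geometric approach to standard monomial theory}, Represent. Theory 7 (2003), 651--680.

\bibitem[BP]{BP} M. Brion and P. Polo, \emph{Large Schubert varieties}, Represent. Theory 4 (2000), 97--126.

\bibitem[BHL]{BHL} P. Brosnan, J. Hong and D. Lee, \emph{Geometry of regular semisimple Lusztig varieties}, arXiv:2504.15868.

\bibitem[D]{D} V. Deodhar, \emph{A splitting criterion for the Bruhat orderings on Coxeter groups}, Comm. Algebra 15 (1987).

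\bibitem[H]{H} M. Hochster, \emph{Cohen--Macaulay rings, combinatorics, and simplicial complexes}, in Ring Theory II, Dekker, 1977.

\bibitem[Kn]{Kn} A. Knutson, \emph{Frobenius splitting, point-counting, and degeneration}, arXiv:0911.4941.

\bibitem[KLS]{KLS} A. Knutson, T. Lam and D. Speyer, \emph{Projections of Richardson varieties}, J. Reine Angew. Math. 687 (2014).

\bibitem[KSS]{KSS} A. Knutson, M. Sanchez and M. Sherman-Bennett, \emph{Permutahedra, Lusztig varieties, degenerations, and subdivisions}, arXiv:2607.02701.

\bibitem[Ku]{Ku} S. Kumar, \emph{Demazure character formula in arbitrary Kac--Moody setting}, Invent. Math. 89 (1987).

\bibitem[LkLt]{LkLt} V. Lakshmibai and P. Littelmann, \emph{Richardson varieties and equivariant $K$-theory}, J. Algebra 260 (2003).

\bibitem[LLM]{LLM} V. Lakshmibai, P. Littelmann and P. Magyar, \emph{Standard monomial theory for Bott--Samelson varieties}, Compositio Math. 130 (2002).

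\bibitem[LkMg]{LkMg} V. Lakshmibai and P. Magyar, \emph{Standard monomial theory for Bott--Samelson varieties of $GL(n)$}, arXiv:alg-geom/9703020.

\bibitem[LT]{LT} N. Lauritzen and J. F. Thomsen, \emph{Line bundles on Bott--Samelson varieties}, J. Algebraic Geom. 13 (2004).

\bibitem[Lt]{Lt} P. Littelmann, \emph{A Littlewood--Richardson rule for symmetrizable Kac--Moody algebras}, Invent. Math. 116 (1994).

\bibitem[LtSd]{LtSd} P. Littelmann and C. S. Seshadri, \emph{A Pieri--Chevalley type formula for $K(G/B)$ and standard monomial theory}, in Studies in Memory of Issai Schur, Birkh\"auser, 2003.

\bibitem[Mt]{Mt} O. Mathieu, \emph{Positivity of some intersections in $K_0(G/B)$}, J. Pure Appl. Algebra 152 (2000).

\bibitem[PR]{PR} H. Pittie and A. Ram, \emph{A Pieri--Chevalley formula in the $K$-theory of a $G/B$-bundle}, Electron. Res. Announc. Amer. Math. Soc. 5 (1999).

\end{thebibliography}

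\end{document}
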